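\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\bs}{\mathsf{bs}}
\newcommand{\pd}{\mathsf{pd}}
\newcommand{\pb}{\mathsf{pb}}
\newcommand{\Sens}{\mathsf{Sens}}
\newcommand{\Switch}{\mathsf{Switch}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
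\newcommand{\tl}{\preccurlyeq}

\title{Criticality of $\AC^0$-Formulae with the Optimal Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The criticality of a Boolean function is the least $\lambda\ge1$ for which a $p$-random restriction leaves decision tree depth at least $t$ with probability at most $(p\lambda)^t$, for all $p$ and $t$. For $\AC^0$-formulae of depth $d+1$ and size $S=2^{dk}$, Harsha, Molli and Shankar gave the bound $O(32^d(k+1)^d)$. We prove the bound
\[ C\bigl(k+C\log^3(k+2)\bigr)^d \]
for all depths and sizes, where $C$ is an absolute constant. Parity gives a lower bound of $(k-\log k)^d$, so the base is asymptotically optimal. For $d\le(\log S)^{1/2}/(\log\log S)^{3/2}$, this determines the largest possible criticality up to an absolute constant factor.
\end{abstract}

\section{Introduction}

Random restrictions have been the main tool for studying small-depth circuits since the work of Furst, Saxe and Sipser \cite{FSS} and Ajtai \cite{Ajt}. Let $\cR_p$ be the random restriction that independently leaves each variable free with probability $p$ and otherwise gives it a uniform value. Write $\DT(f)$ for decision tree depth. Following Rossman \cite{Ros19}, the \emph{criticality} of $f$ is the least $\lambda\ge1$ such that
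\[ \Pr_{\rho\sim\cR_p}[\DT(f|_\rho)\ge t]\le(p\lambda)^t\qquad\text{for all }p\in[0,1]\text{ and integers }t\ge1. \]
H\aa stad's switching lemma \cite{Has89} bounds the criticality of a width-$w$ DNF by $O(w)$. The multi-switching technique \cite{IMP,Has14} leads to the bound $O(\log S)^d$ for circuits of depth $d+1$ and size $S$. For formulae, the relevant parameter is $k=\frac1d\log S$. Rossman proved the bound $O(k+1)^d$ for the average sensitivity of all formulae \cite{Ros18} and for the criticality of regular formulae \cite{Ros19}. Harsha, Molli and Shankar \cite{HMS} gave the criticality bound $O(32^d(k+1)^d)$ for all formulae.

Each of these arguments loses a constant factor in every layer, and is therefore off by a factor exponential in $d$. We show that the constant need only be lost once.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d\ge1$, let $F$ be an AND-OR formula of depth $d+1$ and size at most $S$, and let $k=\frac1d\log S$. Then for all $p\in[0,1]$ and integers $t\ge1$,
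\[ \Pr_{\rho\sim\cR_p}[\DT(F|_\rho)\ge t]\le\Bigl(p\cdot C\bigl(k+C\log^3(k+2)\bigr)^d\Bigr)^t. \]
\end{theorem}

For $k\ge2$, some such formula has criticality at least $(k-\log k)^d$ (Proposition~\ref{prop:lower}). Thus the base $32k$ is replaced by the optimal $(1+o(1))k$ as $k\to\infty$, that is, throughout the range $d=o(\log S)$. If $k\ge2$ and $d\log^3k\le k$, the largest criticality is $\Theta(k^d)$ with absolute implied constants. For bounded $k$, our bound and that of \cite{HMS} are both $2^{O(d)}$, and we claim no numerical improvement there. Our proof does not use \cite{HMS}; see Remark~\ref{rem:hms}.

The consequences of criticality in \cite[Theorem 14]{Ros19} give the following sharpening of the corollaries in \cite{HMS}.

\begin{corollary}
Let $F$, $d$, $k$ be as above, let $F$ compute $f\colon\zo^n\to\zo$, and put $\Lambda=(k+C\log^3(k+2))^d$. With absolute implied constants:
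\begin{enumerate}
\item $f$ has a decision tree of size $O(2^{(1-\Omega(1/\Lambda))n})$;
\item the correlation of $f$ with parity is $O(2^{-\Omega(n/\Lambda)})$;
\item $\sum_{|T|\ge j}\widehat f(T)^2=O(2^{-\Omega(j/\Lambda)})$ and $\sum_{|T|=j}|\widehat f(T)|\le O(\Lambda)^j$.
\end{enumerate}
\end{corollary}

\subsection{Proof Overview}

We prove two statements by a simultaneous induction on depth. The first bounds an exponential moment of the number of sensitive coordinates of several formulae, with the sharp constant. The second is a multi-switching lemma, which is off by an absolute constant $L$.

To pass from sensitivity to switching, we first bound the block sensitivity of any fixed collection of restricted formulae. A combinatorial lemma turns this into a multi-switching lemma whose common tree is too deep by a polynomial factor. Five ordinary switching steps remove that factor. The constant $L$ produced in this way does not depend on the constant assumed at the previous depth, so it does not accumulate.

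To pass from switching to sensitivity, we use the coding argument of Paturi, Pudl\'ak and Zane \cite{PPZ}, which is the source of the sharp constant. If the bits of a zero of a width-$w$ DNF are revealed in random order, each sensitive bit is forced with probability at least $1/w$. We show that a deep child whose sensitivity is $q$, apart from a common excess, behaves in this argument like a term of width $q$. The switching hypothesis affects only the error terms.

The multi-switching framework is H\aa stad's \cite{Has14}. Lemma~\ref{lem:switch} combines it with Razborov's encoding \cite{Raz} and with the sensitive trees of Gopalan, Servedio, Tal and Wigderson \cite{GSTW}, who proved a switching lemma for a single low-sensitivity function. Restricting each sub-formula at a rate of its own goes back to \cite{Ros18,HMS}. Korten \cite{Kor} recently extended the line of work that includes \cite{PPZ} to top-down parity lower bounds at every depth. A passage from sensitivity to switching also appears, in a different setting, in \cite{Man}.

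\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:partial} develops general tools for partial decision trees. Section~\ref{sec:crit} states and proves the main lemma and deduces Theorem~\ref{thm:main}. Section~\ref{sec:tight} gives the lower bound.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. All families are finite and may have repeated members.

\begin{definition}[formulae]
A formula of depth $0$, or \emph{leaf}, is a literal or a constant. An OR-formula is an OR of leaves and AND-formulae, called its \emph{children}. Its depth is one more than the largest depth of a child. AND-formulae are defined dually. As in \cite{HMS}, the \emph{size} of a formula is its number of depth-$1$ sub-formulae.
\end{definition}

Let $x+e_i$ be $x$ with bit $i$ flipped. Call $G$ \emph{unanimous} at $x$ if it is an OR-formula with $G(x)=0$ or an AND-formula with $G(x)=1$. In that case let $\partial G(x)=\{i:G(x+e_i)\ne G(x)\}$. Otherwise let $\partial G(x)=\emptyset$.

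The block sensitivity of $f$ at $x$ is the largest number of disjoint sets of coordinates each of which changes $f(x)$ when flipped. Its maximum over all $x$ is $\bs(f)$. Its maximum over the zeros of $f$ is $\bs_0(f)$, taken to be $0$ if there are no zeros. We use the standard facts that sensitivity is at most $\bs(f)\le\DT(f)$, and that every input has a certificate of size at most $\bs(f)^2$ \cite{Nis}. None of these measures increases under restriction.

\subsection{Restrictions and Decision Trees}

The \emph{cube} $[x,R]$ consists of the points that agree with $x$ outside $R$. We identify restrictions with cubes. A set is \emph{$p$-random} if it contains each coordinate independently with probability $p$. Thus $\cR_p$ is the law of $[x,R]$ for uniform $x$ and $p$-random $R$.

\begin{lemma}\label{lem:thin}
Fix a decision tree of depth $Y$, a point $x$, and $z\ge1$. Let $R$ contain the coordinates independently, each with probability at most $\eta$. For a leaf $v$, let $r(v)$ count the coordinates of $R$ queried on the way to $v$. Then
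\[ \E\sum_{v\text{ reached by a point of }[x,R]}z^{r(v)}\le(1+2\eta z)^Y. \]
In particular, the depth $Y'$ of the restricted tree satisfies $\E z^{Y'}\le(1+2\eta z)^Y$.
\end{lemma}
\begin{proof}
Use induction on $Y$. If the root variable is outside $R$, one subtree contributes. Otherwise both contribute, with an extra factor $z$.
\end{proof}

\subsection{Exponential Moments}

For a random variable $Y\ge0$, write $Y\tl(\zeta,W)$ if $\E e^{Y/\zeta}\le e^W$. This remains true when $\zeta$ or $W$ increases. By H\"older's inequality, without any independence assumption,
\begin{equation}\label{eq:holder}
Y_j\tl(\zeta_j,W)\text{ for all }j\quad\Longrightarrow\quad\sum_jY_j\tl\Bigl(\sum_j\zeta_j,\,W\Bigr).
\end{equation}
We also use Harris's inequality \cite{Har}: under a product measure on a product of finite chains, decreasing events $\cE_i$ satisfy $\Pr[\bigcap_i\cE_i]\ge\prod_i\Pr[\cE_i]$.

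\section{Partial decision trees}\label{sec:partial}

\begin{definition}
For a family $\cF$ of functions and a cube $\rho$, let $\pd_t(\cF,\rho)$ be the least depth of a decision tree on $\rho$ such that, on the cube of each leaf, every member of $\cF$ has $\DT\le t$. Define $\pb_t(\cF,\rho)$ in the same way with $\bs\le t$.
\end{definition}

Both quantities are subadditive in $\cF$ and do not increase on subcubes. Also $\pb_t\le\pd_t$ and $\pd_0(\{f\},\rho)=\DT(f|_\rho)$. We omit $\rho$ when it is random.

\subsection{Switching}

Throughout the paper, $C_0=1400$.

\begin{lemma}\label{lem:switch}
Let $\cG$ consist of $M$ functions, each an OR or an AND of functions of sensitivity at most $w$, where $w\ge1$. Suppose $\delta=C_0w\eta\le1$. Then $\pd_t(\cG)\tl(1,M\delta^t)$ under $\cR_\eta$, for every integer $t\ge0$.
\end{lemma}
\begin{proof}
After negating, all members are ORs. A \emph{sensitive tree} for a function $h$ on a cube is a tree of cube edges, in pairwise distinct directions, such that $h$ changes along every edge. We use an observation from \cite{GSTW}. If such a tree has the maximum number of edges, then $h$ is insensitive to each unused direction at each of its vertices, since otherwise an edge could be added. Translating in an unused direction therefore gives another maximum tree with the same values of $h$. By iteration, so does any translation in the unused directions.

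Define a canonical decision tree for $G=\bigvee_jh_j$ on a cube as follows. If $G$ is constant, stop. Otherwise take the first $h_j$ that is not identically $0$, and a maximum sensitive tree for it, rooted at a point where $h_j=1$. Query all its directions and continue.

A common tree for $\cG$ on $\rho$ proceeds in rounds. Take the first member with $\DT>t$ on the current cube, and a root-to-leaf path of length more than $t$ in its canonical tree on that cube. Query the variables of that path. The answers need not agree with the path. Stop when there is no such member. The indices of the members used are non-decreasing.

Fix a longest branch of the common tree, and let $r$ be its length. It splits into the direction sets of successive sensitive trees. Obtain $\rho^*$ from $\rho$ by fixing the directions of each such tree as at its root. Then $\Pr[\rho]\le(4\eta)^r\Pr[\rho^*]$. For a round with $m$ variables, record the member used and the following data:
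\begin{itemize}
\item the sizes of its sensitive trees and their shapes as rooted plane trees (at most $2^m4^m$ choices);
\item for each edge, its rank among the sensitive directions at its parent vertex (at most $w^m$ choices);
\item the values on the canonical path and the actual answers ($4^m$ choices).
\end{itemize}

These records and $\rho^*$ determine $\rho$. The decoder maintains the current cube of the construction, with the directions not yet recovered fixed as in $\rho^*$. On this cube the next function $h_j$ is identically $1$, by translation invariance, and its predecessors are identically $0$. This identifies $h_j$. Any point of the decoder's cube is the root of a translate of the sensitive tree, so the shape and the ranks reveal the directions. The decoder gives these directions their values on the canonical path, and replaces those values by the actual answers at the end of the round.

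Put $\alpha=\sum_{m>t}(128ew\eta)^m\le\sum_{m>t}(\delta/4)^m\le\delta^t/3$. Summing over the number $j$ of rounds,
\[ \E e^{r}\le\sum_{j\ge0}\binom{M+j-1}{j}\alpha^j=(1-\alpha)^{-M}\le e^{M\delta^t}.\qedhere \]
\end{proof}

\begin{corollary}\label{cor:round}
Let $\cG$ consist of $M$ formulae of positive depth, with family of children $\cH$. Suppose $\pb_w(\cH)\tl(\zeta,W)$ under $\cR_s$, where $w\ge1$. If $0<\delta\le1$, $M\delta^t\le W$ and $\eta=\delta/(C_0w)$, then $\pd_t(\cG)\tl(2+12\eta\zeta,W)$ under $\cR_{\eta s}$.
\end{corollary}
\begin{proof}
Fix $\rho\sim\cR_s$ and a tree of depth $Y=\pb_w(\cH,\rho)$. Let $Y'$ be $\pd_t(\cG)$ after a further $\eta$-random restriction. Apply Lemma~\ref{lem:switch} at each leaf. The variables free at a leaf are restricted independently of those on its path. Summing over leaves with Lemma~\ref{lem:thin} gives $\E[e^{Y'}\mid\rho]\le e^{6\eta Y+W}$. By Jensen's inequality, $\E e^{Y'/(2+12\eta\zeta)}\le e^{W/2}\,\E e^{Y/(2\zeta)}\le e^W$.
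\end{proof}

The next lemma combines bounds obtained at different rates.

\begin{lemma}\label{lem:merge}
Let $c$ be $\pd_t$ or $\pb_t$. Let $\cF_0,\dots,\cF_{r+1}$ be families with $\cF_{r+1}=\emptyset$, and let $12^rs\le1$ and $\zeta\ge1$. Suppose that for each $j\le r$,
\[ c(\cF_j,\rho)\le c(\cF_{j+1},\rho)+Z_j(\rho),\qquad\text{where }Z_j\tl(\zeta,W)\text{ under }\cR_{12^js}. \]
Then $c(\cF_0)\tl(2\zeta,W)$ under $\cR_s$.
\end{lemma}
\begin{proof}
We show by downward induction that $c(\cF_j)\tl(2\zeta,W)$ under $\cR_{12^js}$. This is clear for $j=r$. For $j<r$, let $Y=c(\cF_{j+1},\rho)$ with $\rho\sim\cR_{12^{j+1}s}$, and let $Y'$ be its value after a further $\frac1{12}$-random restriction. Lemma~\ref{lem:thin} gives $\E[e^{Y'}\mid\rho]\le e^{Y/2}$. Hence $Y'\tl(\zeta,W)$ by Jensen's inequality. Now apply \eqref{eq:holder}.
\end{proof}

\subsection{From Block Sensitivity to a Common Tree}

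\begin{lemma}\label{lem:comb}
Let each member of $\cG$ be the OR of an ordered list of functions, called pieces, each having $\bs\le w$ on a cube $\rho$, where $w\ge1$ is an integer. A prefix is the OR of an initial segment of one of these lists. Suppose $X\ge0$ and every set $J$ of prefixes satisfies
\[ \bs_0\Bigl(\bigvee_{g\in J}g|_\rho\Bigr)\le\frac w2|J|+X. \]
Then $\pb_w(\cG,\rho)\le8w^5X$.
\end{lemma}
\begin{proof}
Write each piece on $\rho$ as a DNF of width at most $w^2$. This also gives a DNF for each prefix. At its ones, a prefix has block sensitivity at most $w$.

We build a tree in rounds. In round $a$, take a shortest prefix $g_a$ with $\bs>w$ on the current cube, and stop if there is none. Take a zero $y_a$ of $g_a$ in this cube with $w+1$ disjoint sensitive blocks. By minimality of the prefix, $y_a$ has a certificate of size at most $2w^2$ on the current cube. For each block, choose a term of $g_a$ that becomes true when the block is flipped, and call it a \emph{witness}. Query the set $A_a$ of all still unqueried variables in the certificate and the witnesses. Then $|A_a|\le4w^3$.

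Consider a branch with $r$ rounds and a point $v$ following it. Start with $P=\emptyset$ and process $a=r,r-1,\dots,1$. If $A_a$ meets $P$, do nothing. Otherwise \emph{select} $a$ and do the following.
\begin{enumerate}
\item Overwrite $v$ on $A_a$ by $y_a$. Now $v$ agrees with $y_a$ on $A_1\cup\dots\cup A_a$, so $g_a(v)=0$.
\item Mark the $w+1$ witnesses and add their variables to $P$.
\item While some term of $g_a$ has no literal that is false at $v$ and has its variable in $P$, mark that term and add its variables to $P$.
\end{enumerate}
A coordinate never changes after it enters $P$. Hence all selected prefixes vanish at the final point $v$. The sets of variables in false literals of the marked terms are nonempty and pairwise disjoint. Indeed, each avoids the set $P$ as it was just before the term was marked, and those of one round's witnesses lie in disjoint blocks. Each is therefore a sensitive block, at $v$, of the OR of the selected prefixes.

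Suppose $j$ indices are selected and $N$ terms are marked. Then $(w+1)j\le N\le wj/2+X$, so $N\le2X$. Each of the disjoint sets $A_a$ meets the final $P$. Thus $r\le|P|\le w^2N\le2w^2X$.
\end{proof}

\section{Bounds on criticality}\label{sec:crit}

Fix an integer $K\ge K_0$, and put
\[ \ell=\ln K,\qquad \Gamma=\frac{K}{e\ln2}\exp\Bigl(\frac{C_4\ell^3}{K}\Bigr). \]
The absolute constants $L,\zeta_0,C_1,C_2,C_3,C_4,K_0$ are chosen in this order. In particular we may assume $K/2\le\Gamma\le K$. Implied constants never depend on $K$ or on the depth.

\begin{definition}[lambda]
Let $\lambda(G)=0$ if $G$ is a leaf. Otherwise let
\[ \lambda(G)=\max\Bigl\{1,\ \Gamma\Bigl(\sum_{H\text{ child of }G}\lambda(H)^K\Bigr)^{1/K}\Bigr\}. \]
\end{definition}

Thus $\lambda=1$ at depth $1$, and $\lambda\ge\Gamma$ at larger depths. By induction, a formula of depth $d+1$ and size $S$ has
\begin{equation}\label{eq:lambda}
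\lambda(F)\le\Gamma^dS^{1/K}.
\end{equation}
Negation does not change $\lambda$. A \emph{copy} of $G$ is obtained by substituting constants or literals for variables, without simplifying. If $G$ has positive depth, merging the top gates of $T$ copies preserves the depth and multiplies $\lambda$ by at most $T^{1/K}$.

\subsection{Main Lemma}

\begin{lemma}\label{lem:main}
The following statements hold for every $h\ge0$.
\begin{description}
\item[$\Sens_h$:] Let $G_1,\dots,G_M$ have depths between $1$ and $h$. Let $\lambda_a\ge\lambda(G_a)$ be numbers lying in an interval $[\Lambda/2,\Lambda]$. Put
\[ N(x)=\sum_i\max\{1/\lambda_a: i\in\partial G_a(x)\}, \]
where $\max\emptyset=0$. Then $\E_x2^{N(x)}\le e^{2M}$ for uniform $x$.
\item[$\Switch_h$:] Let $\cF$ be a family of formulae of depth at most $h$. Let $s\in(0,1]$ satisfy $Ls\lambda(G)\le1$ for all $G\in\cF$. Then, under $\cR_s$,
\[ \pd_{3K}(\cF)\tl\Bigl(\zeta_0,\ \sum_{G\in\cF}(Ls\lambda(G))^K\Bigr). \]
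\end{description}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}]
Apply $\Switch_d$ to the children of $F$ at rate $s=\Gamma/(L\lambda(F))$. The sum in that statement equals $1$. Corollary~\ref{cor:round}, with $\delta=1$ and $t=0$, gives $\DT(F|_\rho)\tl(\zeta_1,1)$ under $\cR_{p_0}$, where
\[ \zeta_1=2+\zeta_0,\qquad p_0=\frac{s}{3C_0K}\ge\frac1{6C_0L\lambda(F)}. \]
For $p>0$, let $z=p_0/(2\zeta_1p)$. If $z\ge1$, Lemma~\ref{lem:thin} gives $\E z^{\DT(F|_\rho)}\le e$ under $\cR_p$. Hence $\Pr[\DT(F|_\rho)\ge t]\le(e/z)^t$. This inequality is trivial if $z<1$. So $F$ has criticality $O(\lambda(F))$.

Finally take $K=\max\{K_0,\lceil k\ln2\rceil\}$. By \eqref{eq:lambda}, $\lambda(F)\le(e\Gamma)^d$, and $e\Gamma=k+O(\log^3(k+2))$.
\end{proof}

Both parts of Lemma~\ref{lem:main} are trivial for $h=0$. Section~\ref{sec:toswitch} derives $\Switch_h$ from $\Sens_h$ and $\Switch_{h-1}$. Section~\ref{sec:tosens} derives $\Sens_h$ from $\Sens_{h-1}$ and $\Switch_{h-1}$. Together they prove the lemma.

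\subsection{From Sensitivity to Switching}\label{sec:toswitch}

Assume $\Sens_h$ and $\Switch_{h-1}$. The latter is used only in the next claim, whose statement involves neither $L$ nor $\zeta_0$.

\begin{claim}\label{clm:bs}
Let $G_1,\dots,G_M$ be OR-formulae of depth at most $h$ with $\lambda(G_a)\le\Lambda$, where $M\ge1$. Let $G=\bigvee_aG_a$, $z\ge1$ and $s=1/(C_0\Lambda z)$. Then $\E z^{\bs_0(G|_\rho)/32}\le e^{2M}$ under $\cR_s$.
\end{claim}
\begin{proof}
Put $w=3K$, $b=\bs_0(G|_\rho)$ and $Y=\pd_w(\cH,\rho)$, where $\cH$ is the family of children of the $G_a$. We first note that
\begin{equation}\label{eq:core}
\E\,(4wz^{1/8})^{Y/3}\le e^M.
\end{equation}
If $\Lambda<\Gamma$, all children are leaves and $Y=0$. Otherwise $\Switch_{h-1}$ gives $\pd_w(\cH)\tl(\zeta_0,M)$ at rate $\Gamma/(L\Lambda)$. Restrict further at rate $\eta=L/(C_0\Gamma z)$. For large $K$ we have $2\eta(4wz^{1/8})^{1/3}\le1/\zeta_0$, so Lemma~\ref{lem:thin} gives \eqref{eq:core}.

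Independently choose a $(1-\frac1{2w})$-random set $Z$ and $2^w$ uniform points, called seeds. For a set $R'$, let $G_a^{R'}$ be the OR, over the seeds, of the copy of $G_a$ in which the variables of $R'\cap Z$ are fixed according to that seed. Then $\lambda(G_a^{R'})\le8\Lambda$. Let $G^{R'}=\bigvee_aG_a^{R'}$.

Fix $\rho=[x,R]$ with $b>Y$. The bits $x|_R$ are still uniform. Choose a zero $y\in\rho$ of $G$ with $b$ disjoint sensitive blocks in $R$. Let $Q$ be the set queried on $y$ by an optimal tree for $\pd_w(\cH,\rho)$. At least $b-Y$ blocks avoid $Q$. Flipping such a block satisfies some child, and hence satisfies a term on at most $w$ variables of $R\setminus Q$ that implies $G$ on $[y,R\setminus Q]$. Fix one such term for each block.

Call the block \emph{caught} if all variables of its term lie in $Z$ and some seed satisfies the term. This has probability at least $\frac12(1-1/e)\ge\frac14$. So, with probability at least $\frac17$, at least $(b-Y)/8$ blocks are caught. Independently, with probability at least $(4w)^{-Y}$, we have $Q\cap Z=\emptyset$ and $x|_Q=y|_Q$. Suppose both events occur.

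For $B\subseteq R\setminus Q$, let $x^B$ be $x$ overwritten by $y$ on $B$. Choose an inclusion-minimal $B$ such that $G^{R\setminus B}(x^B)=0$. One exists because $B=R\setminus Q$ has this property. The set $B$ meets every caught block, since otherwise the corresponding seed would still satisfy the term. Hence $|B|\ge(b-Y)/8$. Removing $j$ from $B$ changes the points at which $G$ is evaluated only in coordinate $j$. By minimality, therefore,
\[ B\subseteq\bigcup_a\partial G_a^{R\setminus B}(x^B). \]

For fixed $Z$ and seeds, the pair $(x,R)$ is determined by $x'=x^B$, $R'=R\setminus B$, $B$ and $x|_B$. Also $\Pr[R]\le(2s)^{|B|}\Pr[R']$. We sum over $B$ and $x|_B$ with weight $z^{|B|}$, and add $1$ for the cubes with $b\le Y$. This gives
\[ \E\bigl[z^{(b-Y)/8}(4w)^{-Y}\bigr]\le1+7\,\E\exp\Bigl(4zs\Bigl|\bigcup_a\partial G_a^{R'}(x')\Bigr|\Bigr)\le8e^{2M}. \]
In the middle expression $x'$ is uniform and independent of $R'$, $Z$ and the seeds. The last step is $\Sens_h$ with all $\lambda_a=8\Lambda$, since $4zs\le(\ln2)/(8\Lambda)$. H\"older's inequality and \eqref{eq:core} now give $\E z^{b/32}\le(8e^{2M})^{1/4}e^{3M/4}\le e^{2M}$.
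\end{proof}

Let $\mathbf P(m,L_*,w,\zeta)$ be the following assertion. Whenever $\cF$ is a family of formulae of depth at most $h$, and $s\in(0,1]$ satisfies $L_*s\lambda(G)\le1$ for all $G\in\cF$, we have under $\cR_s$
\[ \pb_w(\cF)\tl(\zeta,W),\qquad W=\sum_{G\in\cF}(L_*s\lambda(G))^{mK}. \]
In proving such an assertion we may discard the members of $\cF$ that are leaves.

\begin{claim}\label{clm:weak}
For $m=243$ and $w=64(2m+5)K$, the assertion $\mathbf P(m,12C_0,w,O(K^5))$ holds.
\end{claim}
\begin{proof}
We first split a formula $G$ of depth at least $2$ into pieces. Give each child $H$ the share $(\Gamma\lambda(H)/\lambda(G))^K$. The shares sum to $1$. A child of share greater than $\frac12144^{-K}$ is a piece by itself. Pack the other children into groups of total share at most $144^{-K}$, so that all groups but one have at least half that share. Each group, joined by the top gate of $G$, is a piece. There are at most $144^{2K}$ pieces. Each has depth at most $h$ and satisfies $1\le\lambda\le\lambda(G)/144$.

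Let $L_*=12C_0$ and $\Lambda_j=144^{-j}/(L_*s)$. Let $\cG_j$ consist of the members of $\cF$ with $\Lambda_{j+1}<\lambda\le\Lambda_j$, together with the pieces of the members of $\cG_{j-1}$ of depth at least $2$. Every member of $\cG_j$ has $1\le\lambda\le\Lambda_j$. We consider only $j$ up to the last nonempty class. Put $z=12^{j+1}$. A member of $\cF$ that enters in class $i\le j$ produces at most $144^{2K(j-i)}$ members of $\cG_j$. Since $m\ge2$, it follows that
\[ |\cG_j|\,z^{-2mK}\le W. \]

We work at the rate $12^js=1/(C_0\Lambda_jz)$. The OR-formulae of depth at least $2$ in $\cG_j$ have at most $144^{2K}|\cG_j|$ nonempty prefixes. Each is an OR-formula with $\lambda\le\Lambda_j$. Let $X$ be the maximum of $\bs_0(\bigvee_{g\in J}g|_\rho)-w|J|/2$ over sets $J$ of these prefixes, including the empty set. By Claim~\ref{clm:bs},
\[ \E z^{X/32}\le\sum_J\bigl(e^2z^{-w/64}\bigr)^{|J|}\le\exp\bigl(144^{2K}|\cG_j|\,e^2z^{-(2m+5)K}\bigr)\le e^W. \]
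So $X\tl(32,W)$. Define $X'$ dually for the AND-formulae. Let $X''$ be $\pd_w$ of the depth-$1$ members of $\cG_j$. Lemma~\ref{lem:switch}, with sensitivity $1$ and $\delta\le1/z$, gives $X''\tl(1,W)$.

Put $\cF_j=\bigcup_{i\ge j}\cG_i$. Applying Lemma~\ref{lem:comb} at each leaf of a tree for $\cF_{j+1}$ gives
\[ \pb_w(\cF_j,\rho)\le\pb_w(\cF_{j+1},\rho)+8w^5(X+X')+X''. \]
The claim follows from \eqref{eq:holder} and Lemma~\ref{lem:merge}.
\end{proof}

\begin{claim}\label{clm:strong}
Suppose $\mathbf P(3m,L_*,w,\zeta)$ holds, where $m,L_*\ge1$ and $K\le w\le cK$. Put $L'=288cC_0L_*$. Then $\mathbf P(m,L',3mK,6+\zeta/K)$ holds, even with $\pd$ in place of $\pb$.
\end{claim}
\begin{proof}
Let $\cF$, $s$ and $W$ be as in the assertion to be proved. Let $\cG_j$ consist of the members with $12^{-3(j+1)}<L's\lambda(G)\le12^{-3j}$. Put $\delta=12^{-j-1}$, so that $|\cG_j|\delta^{3mK}\le W$.

Suppose $\cG_j$ has members of depth at least $2$, and put $s'=C_0w12^js/\delta$. Each such member $G$ satisfies
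\[ \Bigl(\sum_{H\text{ child of }G}(L_*s'\lambda(H))^K\Bigr)^{1/K}=\frac{L_*s'\lambda(G)}{\Gamma}\le\delta. \]
In particular $s'\le1$. By hypothesis, the children of these members have $\pb_w\tl(\zeta,W)$ under $\cR_{s'}$. By Corollary~\ref{cor:round}, the members themselves have $\pd_{3mK}\tl(2+\zeta/(2K),W)$ under $\cR_{12^js}$.

If $\cG_j$ has members of depth $1$, then $C_012^js\le\delta$. By Lemma~\ref{lem:switch}, these members have $\pd_{3mK}\tl(1,W)$ under $\cR_{12^js}$. Now apply \eqref{eq:holder} and Lemma~\ref{lem:merge} with $\cF_j=\bigcup_{i\ge j}\cG_i$.
\end{proof}

Start from Claim~\ref{clm:weak} and apply Claim~\ref{clm:strong} five times. We reach $m=1$, $w=3K$ and $\zeta=O(1)$, which is $\Switch_h$. The resulting constants are computed from $C_0$ alone, and we take them as the definition of $L$ and $\zeta_0$.

\subsection{From Switching to Sensitivity}\label{sec:tosens}

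Assume $\Sens_{h-1}$ and $\Switch_{h-1}$. We begin with a form of $\Sens_{h-1}$ in which the formulae may be chosen after seeing $x$.

\begin{claim}\label{clm:excess}
Let $\cH$ be a family of formulae of depths between $1$ and $h-1$, all with $\lambda(H)\le\sigma$. Let $\mu_H\in(0,1]$ and $c_H=(2+\ln(1/\mu_H))/\ln2$, and let $q_H\ge c_H\lambda(H)$. Then, for uniform $x$,
\[ \max_{J\subseteq\cH}\Bigl(\Bigl|\bigcup_{H\in J}\partial H(x)\Bigr|-\sum_{H\in J}q_H\Bigr)\tl\Bigl(3\sigma,\sum_H\mu_H\Bigr). \]
\end{claim}
\begin{proof}
First suppose that all $\lambda(H)$ lie in $(\Lambda/2,\Lambda]$. Let $N_J$ be the function in $\Sens_{h-1}$ for the subfamily $J$ and the numbers $\lambda(H)$. Put $Z=\max_J(N_J-\sum_{H\in J}c_H)\ge0$. Then
\[ \E2^Z\le\sum_J\prod_{H\in J}\mu_H\le\exp\Bigl(\sum_H\mu_H\Bigr). \]
Order any $J$ by decreasing $\lambda(H)$. Let $n_H$ count the elements of $\partial H(x)$ that do not occur earlier. Every initial partial sum of the numbers $n_H/\lambda(H)-c_H$ is at most $Z$. Summation by parts gives $\sum_{H\in J}(n_H-q_H)\le\Lambda Z$. This proves the bound with $\Lambda/\ln2$ in place of $3\sigma$. In general, split $\cH$ into such classes with $\Lambda=\sigma,\sigma/2,\dots$ and use \eqref{eq:holder}.
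\end{proof}

Now let $G_a$, $\lambda_a$ and $\Lambda$ be as in $\Sens_h$. After negating, all $G_a$ are OR-formulae. Let $A$ be the set of their common zeros. It suffices to prove
\begin{equation}\label{eq:goal}
\E_x\bigl[\one_A(x)2^{N(x)}\bigr]\le e^M.
\end{equation}
Indeed, summing this bound over the possible subfamilies of unanimous formulae gives $(1+e)^M\le e^{2M}$. If all $G_a$ have depth $1$, then $A$ is empty or is a cube whose codimension is at least $N(x)$, so \eqref{eq:goal} holds. We may therefore assume $\Lambda\ge\Gamma$.

Let $\cH$ be the family of children of the $G_a$. Set
\[ u=\frac{4\ell}{\Lambda},\quad s=\frac{\Gamma}{2L\Lambda},\quad b=\lceil C_1\ell\rceil,\quad T=\lceil16\ell\rceil,\quad\theta=\frac{C_2\ell}{K},\quad\varepsilon=\frac{C_3\ell}{K}. \]
Both $u$ and $u/s$ are $O(\ell/K)$. We take $C_1\ge2$, so that $2^b\ge K$. Give each child of $G_a$ the \emph{threshold} $(1-\varepsilon)\lambda_a\in[\Lambda/4,\Lambda]$.

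For $x\in A$, let $U=\bigcup_a\partial G_a(x)$. For each $i\in U$, choose $a$ with $i\in\partial G_a(x)$ and $\lambda_a$ as small as possible. Then choose a child $H_i$ of $G_a$ with $H_i(x+e_i)=1$, and let $q_i$ be its threshold. Note that $H_i(x)=0$ and
\begin{equation}\label{eq:sumq}
\sum_{i\in U}\frac1{q_i}=\frac{N(x)}{1-\varepsilon}.
\end{equation}

\paragraph{Configurations.}
A random \emph{configuration} $\omega$ is chosen independently of $x$. Each coordinate is independently \emph{real} with probability $u$, a \emph{ghost} with probability $u$, and \emph{idle} otherwise. Let $R$ be the set of reals and $\Omega$ the set of reals and ghosts. Each $j\in\Omega$ gets an independent uniform time $\tau_j\in[0,u]$. Every coordinate gets an independent uniform colour $\chi(j)\in\{1,\dots,8^b\}$.

For $x\in A$, call $i\in U\cap\Omega$ \emph{forced} if $H_i\equiv1$ on the cube $[x+e_i,\{j\in R:\tau_j<\tau_i\}]$. Let $\Phi$ be the number of forced reals and $\Phi'$ the number of forced ghosts. Forced reals save bits in a description of $x$. Forced ghosts are easier to count, because ghosts do not affect one another.

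\paragraph{Derived formulae.}
Fix $\omega$. Given a colour $c$ and an assignment $\xi$ of bits to all colours, let $x^{c,\xi}$ be obtained from $x$ by flipping the ghosts of colour $c$ and giving each real $j$ the value $\xi(\chi(j))$. For $H\in\cH$ and an assignment $\pi$ of bits to at most $bT$ colours, define
\[ H^{c,\pi}(x)=\bigwedge_\xi H(x^{c,\xi}), \]
where $\xi$ ranges over the extensions of $\pi$ with at most $b$ ones outside the domain of $\pi$. This formula inherits the threshold of $H$. Let
\[ X(x,\omega)=\max_J\Bigl(\Bigl|\bigcup_{H'\in J}\partial H'(x)\Bigr|-\sum_{H'\in J}\text{threshold}(H')\Bigr), \]
where $J$ ranges over sets of derived formulae. With $V$ an independent $s$-random set, also let
\[ Y(x)=\E_V\,\pd_{3K}(\cH,[x,V]),\qquad Y^*(x,\omega)=\E_V\,\pd_{3K}(\cH,[x,V\cup R])\ge Y(x), \]
and put
\[ \Psi=\frac{KX}{24\Lambda}+\frac{Y^*}{2\zeta_0}. \]
It is important that $\Psi$ does not depend on $x|_R$.

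\begin{claim}\label{clm:coding}
$\E_{x,\omega}[\one_A(x)2^\Phi e^\Psi]\le e^M$.
\end{claim}
\begin{proof}
Choose $E=O(\ell^3)$ so that there are at most $e^{E-2}$ pairs $(c,\pi)$ and each derived formula uses at most $e^E$ copies. Formulae derived from leaves have at most one sensitive coordinate, so they can be omitted from the maximum defining $X$. For any other child $H$ of $G_a$, write $\lambda(H)=(\lambda_a/\Gamma)e^{-y/K}$. The numbers $e^{-y}$ sum to at most $1$ over the children of $G_a$. Give each formula derived from $H$ the weight $\mu=e^{-y-E+2}$. The total weight is at most $M$.

Since $ve^{-v/K}\le K/e$ for all $v$,
\[ \lambda(H^{c,\pi})\,\frac{2+\ln(1/\mu)}{\ln2}\le\frac{\lambda_a\,e^{(E-y)/K}(y+E)}{\Gamma\ln2}\le\lambda_a\,e^{(2E-C_4\ell^3)/K}\le(1-\varepsilon)\lambda_a \]
for a suitable $C_4$. Also $\lambda(H^{c,\pi})\le4\Lambda/K$. Claim~\ref{clm:excess} therefore gives $X\tl(12\Lambda/K,M)$ for every fixed $\omega$. The set $V\cup R$ is random with rate at most $2s$. So $\Switch_{h-1}$ and Jensen's inequality give $Y^*\tl(\zeta_0,M)$. By Cauchy--Schwarz, $\E e^\Psi\le e^M$.

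It remains to show that $\E[\one_A2^\Phi]\le1$ when $\omega$ and the bits outside $R$ are fixed. This is the coding argument of \cite{PPZ}. If these bits extend to a point of $A$, generate the real bits in order of decreasing time. Choose each uniformly among the values that still extend to a point of $A$. On the way to $x\in A$, there is only one choice at each forced real. Hence $x$ is generated with probability at least $2^{\Phi-|R|}$. Summing over $x$ finishes the proof.
\end{proof}

By Claim~\ref{clm:coding}, inequality \eqref{eq:goal} will follow from
\begin{equation}\label{eq:point}
\E_\omega[2^\Phi e^\Psi]\ge2^{N(x)}\qquad\text{for every }x\in A.
\end{equation}
Fix $x\in A$ for the rest of the section.

Call $i\in U$ \emph{nice} in a configuration if the restriction of $H_i$ to $[x,\Omega]$ has decision tree depth at most $b$, and the coordinates on which this restriction depends have distinct colours. For $I\subseteq U$, let $\nu(I)$ be the probability that all elements of $I$ are nice, given that they are all ghosts. Conditioning on their times does not change this probability. Put $q_i'=q_i/(1-2u)$.

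\begin{claim}\label{clm:discard}
Condition on the elements of $I\subseteq U$ being ghosts with given times $t_i$. Then
\[ \E_\omega\bigl[\one_{\text{all }i\in I\text{ are forced}}\;e^{2uX}\bigr]\ge\nu(I)\prod_{i\in I}e^{-q_i't_i}(1+2^{-b})^{-T}. \]
\end{claim}
\begin{proof}
We turn nice configurations into forced ones by discarding reals, and then bound the mass of the preimages.

\emph{The map.} Divide $[0,u]$ into $T$ equal slots, each of length at most $1/(4\Lambda)$. For each $i\in I$ and slot $m$, independently choose a cap $c_{im}\in\{0,\dots,b\}$ with $\Pr[c_{im}\le r]=2^{r-b}$ for $0\le r\le b$.

Let $\tilde\omega$ be a configuration in which all of $I$ is nice, and let $\tilde\Omega$ be its set of reals and ghosts. Process its reals in order of increasing time. Maintain a set $R$ of kept reals and sets $B_i\subseteq R$, all initially empty, such that
\[ H_i\equiv1\text{ on }[x+e_i,R\setminus B_i]\qquad(i\in I). \]
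The next real $j$ \emph{threatens} $i$ if $H_i\not\equiv1$ on $[x+e_i,(R\setminus B_i)\cup\{j\}]$. Say that $i$ is \emph{on guard} if $\tau_j<t_i$, or if $B_i$ has already received $c_{im}$ elements in the current slot $m$. If $j$ threatens some $i$ on guard, discard $j$ by making it idle. Otherwise keep $j$, and add it to $B_i$ for every $i$ that it threatens.

Let $\omega$ be the resulting configuration. Each $B_i$ has at most $bT$ elements, none earlier than $t_i$. In particular, all $i\in I$ are forced in $\omega$. The sets $B_i$ can be recomputed from $\omega$ alone by processing the kept reals again. So can the number $n_{im}$ of elements that $B_i$ receives in slot $m$. We always have $n_{im}\le c_{im}$.

\emph{Locating the discarded coordinates.} Fix $i\in I$. Call a coordinate relevant if $H_i$ depends on it on $[x,\tilde\Omega]$. The coordinate $i$ and the elements of $B_i$ are relevant, and relevant coordinates have distinct colours. Let $\pi_i$ assign the bit $x_j$ to the colour $\chi(j)$, for each $j\in B_i$. Let $H_i'=H_i^{\chi(i),\pi_i}$, derived with respect to $\omega$. Each point at which $H_i'(x)$ evaluates $H_i$ lies in $[x,\tilde\Omega]$, and agrees on the relevant coordinates with a point of $[x+e_i,R\setminus B_i]$. Hence $H_i'(x)=1$.

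Suppose a discarded $j$ threatened $i$. Since $R\setminus B_i$ only grows, $H_i$ has a zero $v\in[x+e_i+e_j,R\setminus B_i]$. On $[x,\tilde\Omega]$, this zero has a certificate consisting of at most $b$ relevant coordinates. Extend $\pi_i$ to $\xi$ by copying the values of $v$ to the colours of the certificate's coordinates in $R\setminus B_i$, and using zeros elsewhere. Then $(x+e_j)^{\chi(i),\xi}$ lies in $[x,\tilde\Omega]$ and satisfies the certificate. Thus $j$ belongs to $\Delta_i:=\partial H_i'(x)$, a set determined by $\omega$.

\emph{The mass of the preimages.} Fix the caps and an output $\omega$. Let $\Theta_i$ be the union of $[0,t_i)$ and the slots $m$ with $c_{im}=n_{im}$. A discarded coordinate $j$ must have had its time in $\Theta^j:=\bigcup_{i:\,j\in\Delta_i}\Theta_i$. Writing $|\cdot|$ also for Lebesgue measure, the definition of $X$ gives
\[ \sum_j|\Theta^j|=\int_0^u\Bigl|\bigcup_{i:\,\tau\in\Theta_i}\Delta_i\Bigr|\,d\tau\le\sum_{i\in I}q_i|\Theta_i|+uX. \]
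A coordinate is real with time in a set $\Theta$ with probability $|\Theta|$, and it is idle with probability $1-2u$. So the total density of the preimages of $\omega$, relative to that of $\omega$, is at most
\[ \prod_j\Bigl(1+\frac{|\Theta^j|}{1-2u}\Bigr)\le e^{2uX}\prod_{i\in I}e^{q_i't_i}\,2^{\#\{m:\,c_{im}=n_{im}\}}. \]
Here we used $q_i'/(4\Lambda)\le\ln2$.

Finally, average over the caps with $\omega$ fixed. Only caps with $c_{im}\ge n_{im}$ contribute. Each pair $(i,m)$ therefore gives the factor $\Pr[c_{im}>n_{im}]+2\Pr[c_{im}=n_{im}]$. This equals $1$ if $n_{im}\ge1$, and $1+2^{-b}$ if $n_{im}=0$. Integrating over $\omega$ proves the claim.
\end{proof}

\begin{claim}\label{clm:nice}
If $C_1$ is large enough, then for any numbers $a_i\in[0,4/\Lambda]$,
\[ \sum_{I\subseteq U}\nu(I)\prod_{i\in I}a_i\ge\exp\Bigl(\bigl(1-O(1/K)\bigr)\sum_{i\in U}a_i-O(\ell/K)\,Y(x)\Bigr). \]
\end{claim}
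\begin{proof}
Put $\eta=2u/s=O(\ell/K)$ and $\alpha_i=a_i/s=O(1/K)$, with $\alpha_i=0$ outside $U$. Given $I$, we can generate $\Omega$ in two steps. Let $V$ be the union of $I$ and an $s$-random set, and let $\Omega$ be the union of $I$ and an $\eta$-random subset of $V\setminus I$. The sum in the claim thus equals
\[ \E_{V,\chi}\sum_{I\subseteq U\cap V}\Pr[\text{all of }I\text{ is nice}\mid I,V,\chi]\prod_{i\in I}\alpha_i, \]
where $V$ is now simply $s$-random.

Let $Q$ be the set queried on $x$ by an optimal tree for $\pd_{3K}(\cH,[x,V])$. Then $\E|Q|\le Y(x)$, and every $H_i$ has $\DT\le3K$ on $[x,V\setminus Q]$. Keep only the outcomes with $\Omega\cap Q=\emptyset$. The inner sum is then at least
\[ (1-\eta)^{|Q|}\prod_{i\in V\setminus Q}(1+\alpha_i)\cdot\Pr\Bigl[\bigcap_{i\in U\cap V\setminus Q}\cE_i\Bigr]. \]
In the last probability, each $i\in V\setminus Q$ independently enters $I$ with probability $\alpha_i/(1+\alpha_i)$, and otherwise enters $\Omega\setminus I$ with probability $\eta$. The event $\cE_i$ says that $i\notin I$ or $i$ is nice.

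Order the three states of a coordinate as: outside $\Omega$, in $\Omega\setminus I$, in $I$. For fixed colours, each $\cE_i$ is decreasing and fails with probability at most $\alpha_i\le\frac12$. By Harris's inequality, $\Pr[\bigcap_i\cE_i]\ge\exp(-2\sum_i\Pr[\neg\cE_i])$.

Condition on $i\in I$. Every other coordinate lies in $\Omega$ with probability $O(\ell/K)$. Apply Lemma~\ref{lem:thin}, with $z=2$, to the depth-$3K$ tree for $H_i$, once for each value of bit $i$. The depth of $H_i$ on $[x,\Omega]$ exceeds $b$ with probability at most $2^{1-b}e^{O(\ell)}$. This is at most $1/K$ when $C_1$ is large in terms of $L$. If the depth is at most $b$, there are at most $2^b$ relevant coordinates. Two of them share a colour with probability at most $4^b/8^b\le1/K$. Hence $\E_\chi\Pr[\neg\cE_i]\le2\alpha_i/K$.

By Jensen's inequality, the natural logarithm of the sum in the claim is at least
\[ \E_V\Bigl[-2\eta|Q|+\sum_{i\in V\setminus Q}\bigl(\alpha_i-\alpha_i^2-4\alpha_i/K\bigr)\Bigr]. \]
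The claim follows because $\E\sum_{i\in V}\alpha_i=\sum_ia_i$ and $\sum_{i\in Q}\alpha_i=O(|Q|/K)$.
\end{proof}

We now prove \eqref{eq:point}. Define $\gamma=2^{-\theta/(1-\theta)}$, and define $\beta$ by $1+\beta=(2-\gamma)^{1-\theta}$. Then $\beta=(1+O(\theta))\,\theta\ln2$. Expand $(1+\beta)^{\Phi'}$ as the sum of $\beta^{|I|}$ over all sets $I$ of forced ghosts. Integrating Claim~\ref{clm:discard} over the times gives
\[ \E_\omega\bigl[(1+\beta)^{\Phi'}e^{2uX}\bigr]\ge\sum_{I\subseteq U}\nu(I)\prod_{i\in I}a_i,\qquad a_i=\beta(1+2^{-b})^{-T}\int_0^ue^{-q_i't}\,dt. \]
Since $q_iu\ge\ell$, we have $(1-O(\ell/K))\beta/q_i\le a_i\le4/\Lambda$. So Claim~\ref{clm:nice} applies. Its implied constants depend only on $L$. Choose $C_2$ so large that $\theta\Psi$ is at least $2uX$ plus the term $O(\ell/K)Y(x)$ of that claim. Using \eqref{eq:sumq}, we obtain
\begin{equation}\label{eq:ghost}
\E_\omega\bigl[(1+\beta)^{\Phi'}e^{\theta\Psi}\bigr]\ge\exp\Bigl(\frac{1-O(\ell/K)}{1-\varepsilon}\,\theta N(x)\ln2\Bigr)\ge2^{\theta N(x)}.
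\end{equation}
The implied constant here does not depend on $C_3$, and we choose $C_3$ to make the last inequality true.

It remains to pass from ghosts to reals. Condition on $\Omega$ and the times, and reveal the types in order of increasing time. Whether a coordinate is forced is known before its own type is revealed, and that type is a fair coin. Since $\gamma$ and $2-\gamma$ average to $1$, it follows that $\E[(2-\gamma)^{\Phi'}\gamma^\Phi]=1$. Moreover,
\[ (1+\beta)^{\Phi'}e^{\theta\Psi}=\bigl(2^\Phi e^\Psi\bigr)^\theta\,\bigl((2-\gamma)^{\Phi'}\gamma^\Phi\bigr)^{1-\theta}. \]
By H\"older's inequality, the left side of \eqref{eq:ghost} is at most $(\E_\omega[2^\Phi e^\Psi])^\theta$. This proves \eqref{eq:point}, hence $\Sens_h$, and completes the proof of Lemma~\ref{lem:main}.\qed

\section{Tightness}\label{sec:tight}

The lower bound comes from the standard formulae for parity.

\begin{proposition}\label{prop:lower}
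For $d\ge1$ and $k\ge2$, some formula of depth $d+1$ and size at most $2^{dk}$ has criticality at least $(k-\log k)^d$.
\end{proposition}
\begin{proof}
Let $m=\lfloor k+1-\log k\rfloor$. Then $k-\log k\le m\le k$ and $m2^{m-1}\le2^k$. Parity on $m$ bits, and its negation, have DNFs and CNFs with $m2^{m-1}$ leaves. Compose $d$ layers of these, alternating between the two forms and merging adjacent gates of the same type. This computes parity on $n=m^d$ bits in depth $d+1$ and size at most $2^{dk}$. Parity remains non-constant under $\cR_p$ with probability $1-(1-p)^n$. Letting $p\to0$ shows that its criticality is at least $n$.
\end{proof}

We have not determined the second-order term in the base, which lies between $-\log k$ and $O(\log^3k)$. In particular, we do not know whether the criticality is always $O((k+1)^d)$.

\begin{remark}\label{rem:hms}
The main lemma of \cite{HMS}, as stated in Section 5.2 of the arXiv version, bounds the probability of each canonical path of length $t$ to a $0$-leaf of an OR-formula by $(p\cdot O(k+1)^d)^t$, conditioned on an arbitrary downward-closed family of restrictions. This conditional statement is too strong.

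To see this, let $F$ be the OR of $m\ge3$ disjoint monotone terms of width $m$. Let $B$ consist of the inputs in which each term has at most one zero and at most one term has none. Every point of $B$ has exactly $m$ neighbours in $B$, all with the opposite value of $F$. Condition on the downward-closed event $\rho\subseteq B$. As $p\to0$, with conditional probability $(1+o(1))mp$ the cube $\rho$ is one of these edges. Then the one-step path that sets its free variable to $0$ ends in a $0$-leaf. The asserted bound is $O(p\log m)$.

This example does not contradict the unconditional theorem of \cite{HMS}. Theorem~\ref{thm:main} gives an independent proof of Rossman's conjectured bound $O(k+1)^d$ for all depths and sizes.
\end{remark}

{\small
\begin{thebibliography}{99}
\bibitem{Ajt} M.~Ajtai. $\Sigma^1_1$-formulae on finite structures. \emph{Ann.\ Pure Appl.\ Logic} 24(1):1--48, 1983.
\bibitem{FSS} M.~Furst, J.~Saxe and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Math.\ Systems Theory} 17(1):13--27, 1984.
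\bibitem{GSTW} P.~Gopalan, R.~Servedio, A.~Tal and A.~Wigderson. Degree and sensitivity: tails of two distributions. arXiv:1604.07432, 2016.
\bibitem{Har} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc.\ Cambridge Philos.\ Soc.} 56:13--20, 1960.
\bibitem{HMS} P.~Harsha, T.~Molli and A.~Shankar. Criticality of $\AC^0$-formulae. In \emph{Proc.\ 38th CCC}, 19:1--19:24, 2023. arXiv:2212.08397.
\bibitem{Has89} J.~H\aa stad. Almost optimal lower bounds for small depth circuits. In \emph{Randomness and Computation}, Advances in Computing Research 5, 143--170, 1989.
\bibitem{Has14} J.~H\aa stad. On the correlation of parity and small-depth circuits. \emph{SIAM J.\ Comput.} 43(5):1699--1708, 2014.
\bibitem{IMP} R.~Impagliazzo, W.~Matthews and R.~Paturi. A satisfiability algorithm for $\AC^0$. In \emph{Proc.\ 23rd SODA}, 961--972, 2012.
\bibitem{Kor} O.~Korten. Top-down lower bounds for all depths. arXiv:2609.38677, 2026.
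\bibitem{Man} A.~Mantri. Classical verification of quantum computation beyond the polynomial hierarchy. arXiv:2610.37635, 2026.
\bibitem{Nis} N.~Nisan. CREW PRAMs and decision trees. \emph{SIAM J.\ Comput.} 20(6):999--1007, 1991.
\bibitem{PPZ} R.~Paturi, P.~Pudl\'ak and F.~Zane. Satisfiability coding lemma. \emph{Chicago J.\ Theoret.\ Comput.\ Sci.}, 1999.
\bibitem{Raz} A.~Razborov. Bounded arithmetic and lower bounds in Boolean complexity. In \emph{Feasible Mathematics II}, 344--386, 1995.
\bibitem{Ros18} B.~Rossman. The average sensitivity of bounded-depth formulas. \emph{Comput.\ Complexity} 27(2):209--223, 2018.
\bibitem{Ros19} B.~Rossman. Criticality of regular formulas. In \emph{Proc.\ 34th CCC}, 2019.
\end{thebibliography}
}

\end{document}
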